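\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\size}{\mathsf{size}}
\newcommand{\QA}{\mathrm{QA}}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Weak-type Carleson theorem for general phases]{The weak-type Carleson theorem for general phases, and its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio and Fragkos proved that the weak-$L^p$ and sparse $(p,1)$ norms of the Carleson operator are $O((p-1)^{-1})$ as $p\to1^+$. We show that this bound holds when the linear phases are replaced by any family of phases obeying two metric conditions, and that it is then optimal. It is attained by an orthonormal basis of rational functions, a Malmquist--Takenaka system whose zeros tend to the origin. For this basis the strong $L^p$ norm has exact order $(p-1)^{-2}$.

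We also solve the endpoint problem for the class of Malmquist--Takenaka systems with zeros in a compact subset of the disc: the exact class of almost everywhere convergence is the Arias de Reyna space $\QA$. Thus Antonov's triple logarithm is necessary, and the $L\log L$ theorem for Fourier series fails after an arbitrarily small perturbation of the zeros. The exact order for the trigonometric system itself is not determined here.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mathcal C$ be the maximal partial Fourier sum on $\T=\R/2\pi\mathbb Z$. By Hunt's refinement \cite{Hu} of Carleson's theorem \cite{Ca}, the restricted weak-$L^p$ norm of $\mathcal C$ grows at most like $(p-1)^{-1}$. Di Plinio and Fragkos \cite{DF} removed the restriction and obtained
\begin{equation}\label{e:DF}
\|\mathcal Cf\|_{p,\infty}\le \frac{C}{p-1}\|f\|_p,\qquad 1<p\le2,
\end{equation}
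from a sparse bound of the same order for maximally modulated H\"ormander--Mihlin multipliers. Estimate \eqref{e:DF} gives the bound $(p-1)^{-2}$ on $L^p$. It also gives almost everywhere convergence in Antonov's class $L\log L\log\log\log L$ \cite{An} and in the larger space $\QA$ of Arias de Reyna \cite{AdR}.

We show that \eqref{e:DF} does not need the phases to be linear. We then find a classical family of orthogonal expansions, containing the Fourier series, for which \eqref{e:DF} and all these consequences are exact.

\subsection{Main results within the state of the art}
Let $K$ be the kernel of an $L^2(\R^d)$-bounded Calder\'on--Zygmund operator, with H\"older regularity of order $\alpha\in(0,1]$ in both variables. Cubes and rectangular boxes always have sides parallel to the axes. Call a countable family $\Theta$ of continuous real functions on $\R^d$ \emph{admissible} if there are $A\ge1$ and $\sigma\in(0,1]$ such that
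\begin{align}
\osc_Q\phi&\le A\Big(\frac{\ell_Q}{\ell_{Q'}}\Big)^{\sigma}\osc_{Q'}\phi,\label{e:A1}\\
\Big|\int_Ve^{i\phi}\Big|&\le A|Q|\big(\osc_Q\phi\big)^{-\sigma}\label{e:A2}
\end{align}
for all $\phi\in\Theta-\Theta$, all cubes $Q\subset Q'$ and all boxes $V\subset Q$. Linear phases are admissible. So are polynomials of bounded degree, by the van der Corput estimate of \cite{SW}. No closure under addition is assumed. Set
\[
\mathcal C_\Theta f(x)=\sup_{\vartheta\in\Theta}\ \sup_{0<r<R}\Big|\int_{r<|x-y|<R}K(x,y)e^{i\vartheta(y)}f(y)\,dy\Big|.
\]

\begin{theorem}\label{t:A}
Let $\Theta$ be admissible and $1<p\le2$. For each bounded, compactly supported $f$ there is a sparse collection $\mathcal S$ of cubes with
\begin{equation}\label{e:sparse}
\mathcal C_\Theta f\le\frac{C}{p-1}\sum_{Q\in\mathcal S}\langle f\rangle_{p,Q}\one_Q\quad\text{a.e.}
\end{equation}
In particular the sparse $(p,1)$ norm of $\mathcal C_\Theta$ is at most $C/(p-1)$, and
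\begin{equation}\label{e:norms}
\|\mathcal C_\Theta\|_{L^p\to L^{p,\infty}}\le\frac C{p-1},\qquad \|\mathcal C_\Theta\|_{L^p\to L^p}\le\frac C{(p-1)^2}.
\end{equation}
The constant $C$ does not depend on $p$.
\end{theorem}

For linear phases and convolution kernels on $\R$ this is the sparse theorem of \cite{DF}. To show that it is optimal, let $\mathbf a=(a_n)_{n\ge0}$ be complex numbers with $\sup|a_n|<1$. For $z=e^{iy}$ and $n\ge0$ put
\[
B_n=\prod_{k<n}\frac{z-a_k}{1-\overline{a_k}z},\qquad
\varphi_n=\frac{\sqrt{1-|a_n|^2}}{1-\overline{a_n}z}B_n,\qquad \varphi_{-n-1}=\overline{z\varphi_n}.
\]
The \emph{Malmquist--Takenaka system} $\{\varphi_n:n\in\mathbb Z\}$ is a uniformly bounded orthonormal basis of $L^2(\T)$. For $\mathbf a=0$ it is the trigonometric system. Write
\[
S_n^{\mathbf a}f=\sum_{-n\le k<n}\langle f,\varphi_k\rangle\varphi_k,\qquad S^{\mathbf a}_*f=\sup_n|S_n^{\mathbf a}f|.
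\]

\begin{theorem}\label{t:B}
Let $0<r<1$.
\begin{enumerate}
\item[(i)] If $\sup|a_n|\le r$, then $S_*^{\mathbf a}$ satisfies both bounds in \eqref{e:norms}, with $C=C_r$.
\item[(ii)] There is a sequence $\mathbf a^\star$ with $\sup|a^\star_n|\le r$ and $a_n^\star\to0$ such that, for all $1<p\le2$,
\[
\|S_*^{\mathbf a^\star}\|_{L^p\to L^{p,\infty}}\ge\frac c{p-1},\qquad
\|S_*^{\mathbf a^\star}\|_{L^p\to L^p}\ge\frac c{(p-1)^2}.
\]
\item[(iii)] The growth rates in \eqref{e:sparse} and \eqref{e:norms} are attained by the Hilbert kernel and one admissible family on $\R$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For admissible $\Theta$, $1<q\le2$ and $w\in A_q$,
\[
\|\mathcal C_\Theta\|_{L^q(w)\to L^q(w)}\le C_q[w]_{A_q}^{2/(q-1)}.
\]
For the family in Theorem~\ref{t:B}\textup{(iii)} the exponent cannot be lowered.
\end{corollary}
\begin{proof}
The upper bound is derived in \cite{DF} from the sparse $(p,1)$ bounds alone. By \cite{LPR}, a bound with exponent $\beta$ forces the $L^p$ norm to be $O((p-1)^{-\beta(q-1)})$ as $p\to1^+$. Hence $\beta(q-1)\ge2$.
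\end{proof}

We turn to the endpoint. Let $\log_1t=\max\{1,\log t\}$. The space $\QA$ consists of the sums $f=\sum_{k\ge1}f_k$ of bounded functions with
\begin{equation}\label{e:QA}
\sum_{k\ge1}c_k\log_1k<\infty,\qquad c_k=\|f_k\|_1\log_1\frac{\|f_k\|_\infty}{\|f_k\|_1}.
\end{equation}
We write $g\prec f$ for the Hardy--Littlewood--P\'olya order, which means that $\int(|g|-\lambda)_+\le\int(|f|-\lambda)_+$ for all $\lambda\ge0$.

\begin{theorem}\label{t:C}
For $f\in L^1(\T)$ and $j\ge0$ let
\[
E_j=\{2^{2^j}<|f|\le2^{2^{j+1}}\},\qquad b_j=2^j\int_{E_j}|f|.
\]
The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_jb_j\log_1(1/b_j)<\infty$.
\item[(ii)] $f\in\QA$.
\item[(iii)] $S_n^{\mathbf a}g\to g$ a.e.\ whenever $g\prec f$ and $\sup|a_n|<1$.
\end{enumerate}
If they fail, there is $g\prec f$ with $S_*^{\mathbf a^\star}g=\infty$ a.e. Here $\mathbf a^\star$ is the sequence of Theorem~\ref{t:B}\textup{(ii)}, which does not depend on $f$.
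\end{theorem}

\begin{corollary}
A rearrangement invariant Banach function space is a class of a.e.\ convergence for all these systems if and only if it is contained in $\QA$. If $\Phi$ is a Young function with $\Phi(t)=o(t\log t\log\log\log t)$, then $S_*^{\mathbf a^\star}g=\infty$ a.e.\ for some $g$ with $\int\Phi(|g|)<\infty$. This applies in particular to $L\log L$.
\end{corollary}
\begin{proof}
Such spaces are solid under $\prec$, see \cite{BS}, which gives the first claim. For the second, let $f$ be constant on each $E_j$, with $b_j=1/(J\log J)$ for $J\le j<2J$, where $J$ runs through a rapidly increasing sequence. Let $f=0$ elsewhere. Each $J$ contributes at least $1$ to the sum in (i), and $o(1)$ to $\int\Phi(|f|)$. Finally, $g\prec f$ implies $\int\Phi(|g|)\le\int\Phi(|f|)$.
\end{proof}

\begin{remark}[Comparison with previous results]
The $L^p$ bounds for polynomial phases are due to Lie \cite{Li20} and Zorin-Kranich \cite{ZK}. Conditions \eqref{e:A1}--\eqref{e:A2} are modelled on the axioms of Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST}. They work on doubling spaces and obtain restricted type bounds with a higher power of $(p-1)^{-1}$. Mnatsakanyan \cite{Mn} proved that $S_*^{\mathbf a}$ is bounded on $L^p$, $1<p<\infty$, when $\sup|a_n|<1$. We know of no earlier sharp constants or endpoint results for these systems.

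For Fourier series, Fragkos and Krause \cite{FK} recently gave a short real-variable proof of \eqref{e:DF}, and a preprint of OpenAI \cite{OA} obtains a.e.\ convergence in $L\log L$. The latter argument studies sums of frequencies. Theorem~\ref{t:C} shows that some input beyond \eqref{e:A1}--\eqref{e:A2} is indispensable for it. The closest precedent for Theorem~\ref{t:C} is Lie's result \cite{Li17} that an extra iterated logarithm is necessary for the lacunary Carleson operator.
\end{remark}

\begin{remark}[What is not proved]
We do not improve \eqref{e:DF} for $\mathbf a=0$, and our lower bounds do not apply to that case. There the best lower bound we know in the literature is $c(p-1)^{-1/2}$. It follows from Gabdullin's refinement \cite{Ga} of Konyagin's construction \cite{Ko}. The true order for $\mathbf a=0$ is left open.
\end{remark}

\subsection{Methods and organization}
Theorem~\ref{t:A} is proved in Sections~\ref{s:loc} and~\ref{s:A}. We follow the scheme of \cite{FK}. Lemmas~\ref{l:run} and~\ref{l:tops} are their bounded replacement and frequency selection arguments, adapted to H\"older kernels on $\R^d$ and general phases. The passage to a sparse bound is Lerner's recursion \cite{Le}.

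The main novelty is in the lower bounds. Section~\ref{s:MT} shows that partial products of a Blaschke product with tiny zeros can imitate $e^{i(kMy+\psi_k(y))}$, $1\le k\le K$, for arbitrary continuous $\psi_k$. As in Kolmogorov's example, concentrating the input near a lattice neutralizes the linear part. This multiplies its height by about $K$, however large $M$ is. In Section~\ref{s:ex}, a family of $O(s2^L)$ phases then gains a factor $L$ at each of $s$ generations of a Cantor-type density. Several such densities are superposed so that their gains add at a single index $n$. We compute on a product of circles and return to $\T$ by Bourgain's transference method \cite{Bo}. Theorems~\ref{t:B} and~\ref{t:C} follow in Sections~\ref{s:B} and~\ref{s:C}.

\subsection*{Recurring notation}
The side length of a cube $Q$ is $\ell_Q$, and $\langle f\rangle_{p,Q}=|Q|^{-1/p}\|f\one_Q\|_p$. We set $M_pf=\sup_Q\langle f\rangle_{p,Q}\one_Q$ and $Mf=M_1f$. A collection of cubes is sparse if its members $Q$ contain pairwise disjoint sets of measure at least $|Q|/(2\cdot3^d)$. Tori carry their probability Haar measure, and $\mathbb E$ denotes the mean. Constants $c,C$, and those implied by $\lesssim$, never depend on $p$. In Sections~\ref{s:loc} and~\ref{s:A} they may depend on $d,A,\sigma$ and the Calder\'on--Zygmund constants.

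\section{Localized estimates for modulated truncations}\label{s:loc}

Fix a smooth radial function $\varsigma$ equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. Let $T_j$ have kernel
\[
K_j(x,y)=K(x,y)\big[\varsigma(2^{-j}(x-y))-\varsigma(2^{1-j}(x-y))\big],
\]
and put $T_{a,b}=\sum_{a\le j\le b}T_j$. The kernel $K_j$ is $O(2^{-jd})$ and vanishes unless $2^{j-2}<|x-y|<2^j$. It is $\alpha$-H\"older in each variable with constant $O(2^{-j(d+\alpha)})$. Sharp and smooth truncations differ by $O(Mf)$, so
\[
\mathcal C_\Theta f\lesssim\mathcal Tf:=Mf+\sup_{\vartheta\in\Theta}\sup_{a\le b}|T_{a,b}(e^{i\vartheta}f)|.
\]
We use one classical fact about maximal truncations. If $R$ is a cube and $|h|\le\one_R$, then
\begin{equation}\label{e:exp}
\big|\{x\in R:\sup_{a\le b}|T_{a,b}h(x)|>u\}\big|\lesssim e^{-cu}|R|.
\end{equation}

Let $W_j(x)$ be the cube with center $x$ and side $2^{j+5}$. Define
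\[
\size_j(g,x)=\sup_{V\subset W_j(x)\text{ a box}}\frac1{|W_j(x)|}\Big|\int_Vg\Big|,\qquad \kappa=\frac\alpha{d+\alpha}.
\]
If $Mg(x)\le1$, then $\size_j(g,x)\le1$ and
\begin{equation}\label{e:single}
|T_jg(x)|\lesssim\size_j(g,x)^\kappa.
\end{equation}
Indeed, cut $W_j(x)$ into $n^d$ equal cubes and freeze $K_j(x,\cdot)$ on each. This gives the bound $n^d\size_j(g,x)+n^{-\alpha}$, and we optimize in $n$. The next lemma extends \eqref{e:single} to any run of consecutive scales.

\begin{lemma}\label{l:run}
Let $g\in L^1_{\rm loc}$, let $J$ be a cube, and let $0<\delta\le1\le u$. There is a set $E$ with $|E|\lesssim\delta^{-1}e^{-cu}|J|$ such that
\[
|T_{a,b}g(x)|\lesssim u\delta^\kappa
\]
whenever $x\in J\setminus E$, $Mg(x)\le1$, $2^{b+5}\le\ell_J$, and $\size_j(g,x)\le\delta$ for $a\le j\le b$.
\end{lemma}

\begin{proof}
We may assume that $J$ meets $G=\{Mg\le1\}$. Put $\tau=\delta^{1/(d+\alpha)}$ and $\gamma=2^{7d}\delta^\kappa$. Fix $3^d$ dyadic grids such that every cube $Q$ lies in a cube of one of them with side at most $6\ell_Q$. We perform the following construction in each grid.

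\emph{Stopping cubes.} Let $\mathsf m_Q=|Q|^{-1}\int_Qg$. Call $Q$ \emph{light} if $|\mathsf m_Q|\le\gamma$ and \emph{heavy} if $|\mathsf m_Q|>2\gamma$. Start from the boundedly many dyadic cubes meeting $J$ with side in $[\ell_J,2\ell_J)$. The integral of $|g|$ over them is $O(|J|)$. Their maximal light subcubes are the first generation of \emph{roots}. For a root $R$, let $\mathcal B(R)$ consist of the maximal cubes $B\subset R$ that have a heavy child. The maximal light cubes strictly inside these $B$ form the next generation of roots.

For $B\in\mathcal B(R)$ choose a heavy child $B'$. Let $E_B$ be what remains of $B'$ after removing the next generation of roots. Then
\[
\int_{E_B}|g|\ge\Big|\int_{B'}g\Big|-\gamma|B'|\ge\gamma2^{-d}|B|.
\]
The sets $E_B$ are pairwise disjoint, across all generations. Therefore
\begin{equation}\label{e:pack}
\sum_R|R|\lesssim|J|+\sum_R\sum_{B\in\mathcal B(R)}|B|\lesssim\delta^{-1}|J|.
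\end{equation}
Write $g\one_R=g_R+\sum_{B\in\mathcal B(R)}h_B$, where $h_B=(g-\mathsf m_B)\one_B$. No $B\in\mathcal B(R)$ is heavy, by maximality and because $R$ is light. Together with Lebesgue differentiation this gives $|g_R|\le2\gamma\one_R$ a.e.

\emph{The exceptional set.} Define
\[
D_R(x)=\sum_{B\in\mathcal B(R)}\ \sum_{j:\,\ell_B\le\tau2^j}\Big(\frac{\ell_B}{2^j}\Big)^\alpha\frac{\one_{\{\dist(x,B)\le2^j\}}}{2^{jd}}\int_B|g|.
\]
Let $F\subset R\cap G$ have positive measure. For $\ell_B\le2^j$, the part of $F$ within distance $2^j$ of $B$ has measure $\lesssim2^{jd}\inf_BM\one_F$. Hence $\int_FD_R\lesssim\tau^\alpha\int_R|g|M\one_F$. We have $\int_R|g|\le|R|$, and the Fefferman--Stein inequality gives
\[
\int_{\{M\one_F>v\}}|g|\lesssim\frac1v\int_FMg\le\frac{|F|}v.
\]
Integrating the smaller of these two bounds over $0<v<1$, we get
\[
\int_FD_R\lesssim\delta^\kappa|F|\Big(1+\log\frac{|R|}{|F|}\Big).
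\]
It follows that $\{x\in R\cap G:D_R>u\delta^\kappa\}$ has measure $\lesssim e^{-cu}|R|$. By \eqref{e:exp}, so does $\{x\in R:\sup_{a\le b}|T_{a,b}g_R|>2\gamma u\}$. Let $E$ be the union of these sets over all roots and grids. Its measure is controlled by \eqref{e:pack}.

\emph{The estimate.} Let $x,a,b$ be as in the statement. One of the grids has a cube $I$ with $B(x,2^b)\subset I\subset W_b(x)$. This cube lies in a starting cube, and it is light since $|\mathsf m_I|\le2^{4d}\delta$. Let $R$ be the smallest root containing $I$. Any $B\in\mathcal B(R)$ meeting $I$ is contained in $I$. Otherwise $I\subsetneq B$, and $I$ would lie in a root of the next generation.

Suppose $B\in\mathcal B(R)$ meets $B(x,2^j)$, where $a\le j\le b$. Define $k\in[j,b]$ by $2^k=\min\{2^b,\max\{2^j,\ell_B\}\}$. Then $B\subset W_k(x)$, and testing $\size_k$ on the heavy child gives $2\gamma2^{-d}|B|\le\delta|W_k(x)|$. Thus $\ell_B\le\frac12\tau2^k$. This forces $k=j$, so $\ell_B\le\tau2^j$. Since each $h_B$ has mean zero, the H\"older bound for $K_j$ now yields
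\[
|T_{a,b}g(x)|\le|T_{a,b}g_R(x)|+CD_R(x)\lesssim u\delta^\kappa.\qedhere
\]
\end{proof}

For the next lemma let $f$ be supported in a cube $Q_0$, and let $G=\{x\in Q_0:M_pf(x)\le1\}$. Fix a finite range of scales $j$ with $2^j\lesssim\ell_{Q_0}$. A \emph{$\delta$-pair} is a pair $(W_j(x),\vartheta)$ with $j$ in that range, $x\in G$, $\vartheta\in\Theta$ and $\size_j(e^{i\vartheta}f,x)>\delta$.

\begin{lemma}\label{l:tops}
Let $0<\delta<1$, $N=(2/\delta)^{2p'}$ and $\Omega=(4\cdot3^dAN)^{1/\sigma}$. There is a finite family of $\delta$-pairs $(J,\omega)$, called tops, with $\sum|J|\lesssim N|Q_0|$, such that each $\delta$-pair $(W,\vartheta)$ has a top with
\[
\ell_W\le\ell_J,\qquad W\cap J\ne\varnothing,\qquad\osc_W(\vartheta-\omega)\le\Omega.
\]
\end{lemma}

\begin{proof}
Select a remaining pair $(J,\omega)$ of largest side. Discard all pairs related to it as in the statement, and repeat. Stop after any finite number of steps. For a cube $Y$ let $\Sigma(Y)$ be the sum of $|J|$ over the selected pairs with $J\subset Y$, and let $\Lambda=\sup_Y\Sigma(Y)/|Y|<\infty$. We claim that $\Lambda\le2N$. All cubes lie in $CQ_0$ and have sides bounded below, so the claim shows that the selection terminates, and proves the lemma.

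Let $\lambda=(2/\delta)^{1/(p-1)}$ and $f_\lambda=f\one_{\{|f|\le\lambda\}}$. Each top cube $J$ meets $G$, so $\int_J|f-f_\lambda|\le\lambda^{1-p}|J|=\delta|J|/2$. For each top there are thus a box $V\subset J$ and a unimodular multiple $\phi$ of $e^{i\omega}\one_V$ with $\int f_\lambda\phi\ge\delta|J|/2$.

If $(J',\omega')$ is selected after $(J,\omega)$ and $J'$ meets $J$, then $J'\subset3J$ and $\osc_{J'}(\omega'-\omega)>\Omega$. By \eqref{e:A2}, the corresponding functions satisfy $|\langle\phi,\phi'\rangle|\le|J'|/(4\cdot3^dN)$. Let $F_Y$ be the sum of the functions $\phi$ over tops with $J\subset Y$. Then
\[
\|F_Y\|_2^2\le\Sigma(Y)+\frac2{4\cdot3^dN}\sum_{J\subset Y}\Sigma(3J)\le\Sigma(Y)\Big(1+\frac\Lambda{2N}\Big).
\]
On the other hand $\frac\delta2\Sigma(Y)\le\lambda|Y|^{1/2}\|F_Y\|_2$. Since $(2\lambda/\delta)^2=N$, we obtain $\Lambda\le N+\Lambda/2$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

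\begin{proposition}\label{p:loc}
If $f$ is supported in a cube $Q_0$, $1<p\le2$ and $u\ge1$, then
\[
|\{x\in Q_0:M_pf(x)\le1,\ \mathcal Tf(x)>C(p'+u)\}|\le e^{-u}|Q_0|.
\]
\end{proposition}

\begin{proof}
On $Q_0$ only the scales $2^j\lesssim\ell_{Q_0}$ contribute. By monotone convergence we may keep finitely many of them. For $n\ge1$ take the tops of Lemma~\ref{l:tops} with $\delta=\delta_n=2^{-n}$. For each such top $(J,\omega)$ apply Lemma~\ref{l:run} to $e^{i\omega}f$ and $3J$, with parameters $\min\{3\delta_n,1\}$ and $u_n=C(np'+u)$. If $C$ is large, the exceptional sets have total measure at most
\[
C'\sum_n2^n2^{2(n+1)p'}e^{-cu_n}|Q_0|\le e^{-u}|Q_0|.
\]

Fix $x\in G$ outside these sets, $\vartheta\in\Theta$ and $a\le b$. Put $j_0=a-1$. Let $j_n$ be the largest $j\in[a,b]$ with $\size_j(e^{i\vartheta}f,x)>\delta_n$, or $a-1$ if there is none. On the block $j_{n-1}<j\le j_n$ all sizes are at most $2\delta_n$. Scales in no block contribute zero, by \eqref{e:single}.

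For a nonempty block let $(J,\omega)$ be the top of $(W_{j_n}(x),\vartheta)$. Choose an integer $k_n\lesssim np'$ with $A\Omega2^{-\sigma k_n}\le\delta_n$. By \eqref{e:single}, the scales $j>j_n-k_n$ of the block contribute $O(np'\delta_n^\kappa)$. For the other scales, \eqref{e:A1} gives
\[
v_j:=\osc_{W_j(x)}(\vartheta-\omega)\le\delta_n2^{-\sigma(j_n-k_n-j)}.
\]
With $\theta=e^{i(\vartheta-\omega)(x)}$ we have $|e^{i\vartheta}-\theta e^{i\omega}|\le v_j$ on $W_j(x)$. Hence
\[
\size_j(e^{i\omega}f,x)\le3\delta_n,\qquad|T_j(e^{i\vartheta}f)(x)-\theta T_j(e^{i\omega}f)(x)|\lesssim v_j.
\]
Since $x\in3J$, Lemma~\ref{l:run} shows that these scales contribute $O(u_n\delta_n^\kappa)$. Summing over $n$ gives $|T_{a,b}(e^{i\vartheta}f)(x)|\lesssim p'+u$.
\end{proof}

\begin{proof}[Proof of \eqref{e:sparse}]
For any cube $Q'$ and $x,x'\in Q'$,
\begin{equation}\label{e:cotlar}
\mathcal T(h\one_{\R^d\setminus3Q'})(x)\lesssim\mathcal Th(x').
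\end{equation}
Indeed, scales $2^j\le\ell_{Q'}$ do not contribute, and the next $O(1)$ scales are bounded by $Mh(x')$. At larger scales the cutoff has no effect, and moving $x$ to $x'$ costs $O((\ell_{Q'}2^{-j})^\alpha Mh(x'))$.

Fix a cube $Q$ and let $h=f\one_{3Q}$. By the weak type bound for $M$ and Proposition~\ref{p:loc}, the set $E=\{x\in Q:\mathcal Th>Cp'\langle f\rangle_{p,3Q}\}$ has measure at most $2^{-d-2}|Q|$ if $C$ is large. Take the maximal dyadic subcubes $Q'$ of $Q$ with $|E\cap Q'|>2^{-d-1}|Q'|$. They cover $E$ up to a null set and have total measure at most $|Q|/2$. Each contains a point $x'\notin E$. By \eqref{e:cotlar},
\[
\one_Q\mathcal T(f\one_{3Q})\le C'p'\langle f\rangle_{p,3Q}\one_Q+\sum_{Q'}\one_{Q'}\mathcal T(f\one_{3Q'})\quad\text{a.e.}
\]
Iterate, starting from a partition of $\R^d$ into cubes $Q$ with $\supp f\subset3Q$. The triples of the cubes obtained form the required sparse collection.
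\end{proof}

\begin{proof}[Proof of \eqref{e:norms}]
Let $\mathcal S_k$ consist of the $Q\in\mathcal S$ with $2^{-k-1}<\langle f\rangle_{p,Q}\le2^{-k}$. These cubes lie in $O_k=\{M_pf>2^{-k-1}\}$, and $|O_k|\lesssim2^{kp}\|f\|_p^p$. Sparseness gives $\sum_{Q\in\mathcal S_k}\int_Q|g|\lesssim\int_{O_k}Mg$, so $\|\sum_{Q\in\mathcal S_k}\one_Q\|_4\lesssim|O_k|^{1/4}$. Outside $O_0$, the sum in \eqref{e:sparse} therefore has $L^4$ norm
\[
\lesssim\sum_{k\ge0}2^{-k}|O_k|^{1/4}\lesssim\|f\|_p^{p/4}.
\]
Hence the sum exceeds $1$ on a set of measure $\lesssim\|f\|_p^p$. By homogeneity this is the weak type bound. For the strong bound use \eqref{e:sparse} with exponent $s=(1+p)/2$:
\[
\int\mathcal C_\Theta f\,|g|\lesssim s'\int M_sf\,Mg\lesssim(p')^2\|f\|_p\|g\|_{p'}.\qedhere
\]
\end{proof}

\section{Rational Fourier series as maximal modulations}\label{s:MT}

Let $H$ be the conjugate function on $\T$ and let $P=\frac12(I+iH+\mathbb E)$ be the Riesz projection onto the Hardy space $\mathcal H^2$. The functions $\varphi_k$, $-n\le k<n$, span $\overline{B_n}\mathcal H^2\ominus B_n\mathcal H^2$. Therefore
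\begin{equation}\label{e:Sn}
S_n^{\mathbf a}f=\overline{B_n}P(B_nf)-B_nP(\overline{B_n}f).
\end{equation}

\subsection{Admissibility}\label{ss:adm}
Suppose $\sup|a_n|\le r$. Let $\vartheta_n$ be a continuous argument of $B_n(e^{iy})$ on $[-2\pi,2\pi]$, extended to a $C^1$ function which is affine on the two remaining half-lines. Take $\vartheta_0=0$ and $\vartheta_{-n}=-\vartheta_n$. For $m<n$ and $\phi=\vartheta_n-\vartheta_m$, the derivative $\phi'$ is, on $[-2\pi,2\pi]$, a sum of $n-m$ Poisson kernels $(1-|a_k|^2)/|e^{iy}-a_k|^2$. Thus
\[
\phi'\sim_rn-m\ \text{ on }\R,\qquad\int_\R|\phi''|\lesssim_rn-m.
\]
It follows that $\osc_Q\phi\sim_r(n-m)\ell_Q$. Integration by parts gives $|\int_Ve^{i\phi}|\lesssim_r1/(n-m)$. So $\Theta=\{\vartheta_n:n\in\mathbb Z\}$ is admissible with $\sigma=1$ and $A=A_r$.

Let $K(x,y)=1/(x-y)$, and let $\tilde f$ be the periodic extension of $f$ restricted to $[-2\pi,2\pi]$. Since $\frac12\cot\frac t2-\frac1t$ is bounded for $|t|\le\pi$, formula \eqref{e:Sn} gives
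\begin{equation}\label{e:dom}
S_*^{\mathbf a}f\lesssim\mathcal C_\Theta\tilde f+\|f\|_1\quad\text{a.e.\ on }[-\pi,\pi].
\end{equation}

\subsection{Prescribing the phases}
A \emph{chain} is a finite list of points of the disc. Its \emph{partial products} are the Blaschke products of its initial segments, including the empty one. A function \emph{$\varepsilon$-imitates} $U$ if it is uniformly within $\varepsilon$ on $\T$ of a unimodular constant times $U$.

\begin{lemma}\label{l:chain}
Let $\mathbf c$ be a chain, let $\psi_1,\dots,\psi_K$ be continuous real functions on $\T$, and let $\varepsilon>0$. For every sufficiently large integer $N$ there is a chain $\mathbf c'$ such that:
\begin{enumerate}
\item[(a)] each entry of $\mathbf c'$ is an entry of $\mathbf c$ or has modulus at most $\varepsilon$;
\item[(b)] for $1\le k\le K$ and each partial product $U$ of $\mathbf c$, some partial product of $\mathbf c'$ $\varepsilon$-imitates $z^{kN}e^{i\psi_k}U$.
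\end{enumerate}
\end{lemma}

\begin{proof}
First let $\psi$ be one continuous real function. We claim that, for all large $N$, a Blaschke product with zeros of modulus at most $\varepsilon$ imitates $z^Ne^{i\psi}$ to any prescribed accuracy. We may assume that $\psi=\sum_{l=1}^m2\operatorname{Im}(c_lz^l)$. The Blaschke product whose zeros are the $l$-th roots of $v$ equals, on $\T$,
\[
\frac{z^l-v}{1-\bar vz^l}=z^l\exp\big(2i\operatorname{Im}(\bar vz^l)+O(|v|^2)\big).
\]
Take $\bar v=c_l/n$, raise to the power $n$, and multiply over $l$. The result is a power of $z$ times $e^{i\psi+O(1/n)}$, and its zeros tend to $0$ as $n\to\infty$. Fix a large $n$ and add zeros at the origin. This proves the claim.

Let $n_0$ be the length of $\mathbf c$ and $U_0$ its full product. The function $z^{n_0}\overline{U_0}$ has winding number zero, so it equals $e^{i\lambda}$ with $\lambda$ continuous and real. By the claim, for large $N$ there are chains $\mathbf d_1,\dots,\mathbf d_K$ with entries of modulus at most $\varepsilon$ whose products $(\varepsilon/K)$-imitate, respectively,
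\[
z^Ne^{i\psi_1}\qquad\text{and}\qquad z^{N-n_0}e^{i(\psi_k-\psi_{k-1}+\lambda)},\quad2\le k\le K.
\]
Take $\mathbf c'=(\mathbf d_1,\mathbf c,\mathbf d_2,\mathbf c,\dots,\mathbf d_K,\mathbf c)$. Its product up to the end of $\mathbf d_k$ $\varepsilon$-imitates $z^{kN}e^{i\psi_k}$, and a copy of $\mathbf c$ follows.
\end{proof}

\subsection{Products of circles}\label{ss:transf}
On $\T^n$, let $H$ be the multiplier which vanishes at the origin and otherwise equals $-i$ times the sign of the last nonzero coordinate of the frequency. Suppose $G_1,G_2,G_3$ are smooth and depend on three consecutive groups of variables. Then
\[
H(G_1G_2G_3)=(HG_1)\,\mathbb EG_2\,\mathbb EG_3+G_1(HG_2)\,\mathbb EG_3+G_1G_2\,HG_3.
\]
In particular, if $\mathbb EG_2=0$, then
\begin{equation}\label{e:prod}
H(G_1G_2G_3)=G_1(HG_2)\,\mathbb EG_3\qquad\text{wherever }G_2=0.
\end{equation}

For positive integers $\bN=(N_1,\dots,N_n)$ put $F^\bN(y)=F(N_1y,\dots,N_ny)$. As $\min_lN_{l+1}/N_l\to\infty$,
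\begin{equation}\label{e:transf}
\begin{aligned}
\|H(F^\bN)-(HF)^\bN\|_\infty&\to0&&\text{for smooth }F,\\
\mathbb EF^\bN&\to\mathbb EF&&\text{for continuous }F.
\end{aligned}
\end{equation}
For trigonometric polynomials both limits are eventually attained, because $\sum k_lN_l$ has the sign of the last nonzero $k_l$. The general case follows by approximation, in the norm of absolutely convergent Fourier series for the first limit and uniformly for the second. The second limit also shows that the law of $F^\bN$ converges weakly to that of $F$.

\section{Layered examples}\label{s:ex}

Fix smooth real functions $w,\chi,\zeta,\eta$ on $\T$ as follows. The functions $w$ and $\chi$ are probability densities, and $w$ is supported in a half circle. The function $\zeta$ has mean zero, equals $1$ on an arc, and satisfies $|\zeta|\le1$. Finally $\eta=1$ on $\supp\zeta$ and $\eta=0$ on $\supp\chi$. Thus $\zeta$ and $\chi$ have disjoint supports, and $\|\zeta\|_1<1$.

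\subsection{One layer}
On $\T^{1+s}$, with variables $(u,y_1,\dots,y_s)$, put
\[
\Pi_\nu=w(y_1)\cdots w(y_\nu),\qquad\Pi_0=1,\qquad h=\zeta(u)\Pi_s.
\]
The set $\{h\ne0\}$ has measure at most $2^{-s}$.

\begin{lemma}\label{l:layer}
There is an absolute constant $L_0$ such that the following holds for integers $L\ge L_0$ and $s\ge2$. There are smooth real functions $\psi_1,\dots,\psi_K$ on $\T^{1+s}$, with $K\lesssim s2^L$, and a function $X\ge0$ such that:
\begin{enumerate}
\item[(a)] $\psi_k=0$ when $u\in\supp\chi$, and $\mathbb E(e^{-i\psi_k}h)=0$;
\item[(b)] the family $\{e^{-i\psi_k}h\}$ is invariant under multiplication by $i$;
\item[(c)] $\max_k|H(e^{-i\psi_k}h)|\ge cLX$;
\item[(d)] $|\{X>t\}|\ge c/t$ for $1\le t\le2^{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c_0\in(0,1)$ so that $w\ge\frac12$ within distance $c_0$ of $\{w\ge1\}$. Let $\gamma$ be smooth and odd, with $0\le\gamma\le\frac14$ on $[0,\pi]$. Require that $\gamma(t)=0$ unless $2^{1-L}<|t|<c_0$, and that $\gamma=\frac14$ on $[2^{2-L},c_0/2]$. For $|t|\le2^{-L}$ the integrand $\gamma(y)\cot\frac{t-y}2$ has constant sign. Hence, for large $L$,
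\begin{equation}\label{e:gamma}
\gamma(t)=0,\qquad|H\gamma(t)|\gtrsim L\qquad\text{for }|t|\le2^{-L}.
\end{equation}

Let $\Xi$ be a $2^{-L}$-dense subset of $\{w\ge1\}$ with $O(2^L)$ points. For $\xi\in\Xi$, the function $v_\xi=\gamma(\cdot-\xi)/w$, extended by zero, is smooth and satisfies $|v_\xi|\le\frac12$. Our phases are
\[
\eta(u)\Big[\pm\arccos v_\xi(y_\nu)+\frac{l\pi}2\Big],\qquad\xi\in\Xi,\quad1\le\nu\le s,\quad0\le l\le3.
\]
Properties (a) and (b) follow from the choice of $\eta$ and $\zeta$. Define
\[
X=|\zeta(u)|\max\{\Pi_\nu:1\le\nu\le s,\ w(y_\nu)\ge1\},
\]
where an empty maximum is zero.

Fix a point and an index $\nu$ with $w(y_\nu)\ge1$. Choose $\xi\in\Xi$ within $2^{-L}$ of $y_\nu$. For these $\nu,\xi$ and $l=0$, the average of $e^{-i\psi}h$ over the two signs is
\[
v_\xi(y_\nu)h=\zeta(u)\Pi_{\nu-1}\cdot\gamma(y_\nu-\xi)\cdot\prod_{\mu>\nu}w(y_\mu).
\]
By \eqref{e:prod} and \eqref{e:gamma}, its transform at our point has modulus
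\[
|\zeta(u)|\,\Pi_{\nu-1}|H\gamma(y_\nu-\xi)|\gtrsim L|\zeta(u)|\,\Pi_\nu.
\]
This proves (c).

For (d), stop the martingale $\Pi_\nu$ when it first exceeds $t\ge1$. At that step $w(y_\nu)>1$ and $\Pi_\nu\le t\|w\|_\infty$. Optional stopping gives
\[
1\le t\|w\|_\infty\big|\{\max_\nu\Pi_\nu>t\}\big|+t2^{-s}.
\]
The last term is at most $\frac12$. Since $\zeta(u)=1$ with positive probability, independently of the $y_\nu$, property (d) follows.
\end{proof}

\subsection{Superposition of layers}

\begin{proposition}\label{p:ex}
For each $0<r<1$ there is a sequence $\mathbf a^\star$ with $\sup|a^\star_n|\le r$ and $a^\star_n\to0$ which has the following property. Let $\mathcal J$ be a finite set of positive integers. For $j\in\mathcal J$ let $L_j\ge L_0$ and $s_j\ge2$ be integers and let $m_j>0$ be rational. Let $\varepsilon>0$. Then there are continuous functions $g_j$, $j\in\mathcal J$, with disjoint supports and
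\begin{equation}\label{e:height}
\|g_j\|_1\le m_j,\qquad\|g_j\|_\infty\le m_j\exp\Big(C\sum_{l\in\mathcal J,\,l\le j}(L_l+s_l+l)\Big),
\end{equation}
such that $g=\sum g_j$ satisfies, for all $t>0$,
\begin{equation}\label{e:law}
|\{S_*^{\mathbf a^\star}g>t-\varepsilon\}|\ge\mathbb P\Big(c\sum_jm_jL_jX_j>t\Big)-\sum_j2^{-s_j}-\varepsilon.
\end{equation}
Here the $X_j$ are independent, and $X_j$ is distributed as in Lemma~\ref{l:layer} with $s=s_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: the model.} To each $j$ assign a group of variables
\[
(u_j,y_{j,1},\dots,y_{j,s_j},t_j).
\]
Order the groups by \emph{decreasing} $j$. Let $h_j$, $X_j$ and $\psi_{j,k}$, $1\le k\le K_j$, be given by Lemma~\ref{l:layer} in the variables $u_j,y_{j,\nu}$. Let $\rho_j$ be the Fej\'er kernel with $\widehat\rho_j(k)=(1-|k|/(2^{j+1}K_j))_+$. For $\mathbf k=(k_j)$ with $1\le k_j\le K_j$, set
\[
\Psi_{\mathbf k}=\prod_je^{i(\psi_{j,k_j}+k_jt_j)},\qquad
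F_j=m_jh_j\rho_j(t_j)\prod_{l<j}\chi(u_l)\rho_l(t_l),\qquad F=\sum_jF_j.
\]
All indices $j,l$ range over $\mathcal J$. For $l<j$, the function $F_l$ has the factor $\zeta(u_l)$ and $F_j$ has the factor $\chi(u_l)$. So the supports are disjoint. Since $\|\rho_l\|_\infty=2^{l+1}K_l$, the $F_j$ satisfy \eqref{e:height}, with strict inequality for the $L^1$ norms.

By Lemma~\ref{l:layer}(a), $\overline{\Psi_{\mathbf k}}F_j=m_jG_1G_2G_3$, where
\begin{gather*}
G_1=\theta_j:=\prod_{l>j}e^{-i(\psi_{l,k_l}+k_lt_l)},\qquad G_2=e^{-i\psi_{j,k_j}}h_j,\\
G_3=\prod_{l\le j}e^{-ik_lt_l}\rho_l(t_l)\prod_{l<j}\chi(u_l).
\end{gather*}
We have $\mathbb EG_2=0$, and hence $\mathbb E(\overline{\Psi_{\mathbf k}}F)=0$. Also $\mathbb EG_3=\prod_{l\le j}\widehat\rho_l(k_l)\in[\frac12,1]$.

Let $Z$ be the set where all $h_j$ vanish. Its complement has measure at most $\sum2^{-s_j}$. On $Z$, formula \eqref{e:prod} gives
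\[
H(\overline{\Psi_{\mathbf k}}F)=\sum_jm_j\,\theta_j\,H(e^{-i\psi_{j,k_j}}h_j)\prod_{l\le j}\widehat\rho_l(k_l).
\]
At a point of $Z$, choose the $k_j$ in decreasing order of $j$. The unimodular number $\theta_j$ depends only on earlier choices. By Lemma~\ref{l:layer}(b) and (c), we can choose $k_j$ so that
\[
\operatorname{Re}\big[\theta_jH(e^{-i\psi_{j,k_j}}h_j)\big]\ge cL_jX_j/\sqrt2.
\]
Since $F=0$ on $Z$, the continuous function
\[
\Gamma=\tfrac12\max_{\mathbf k}|H(\overline{\Psi_{\mathbf k}}F)|-\tfrac12|F|
\]
satisfies
\begin{equation}\label{e:Gamma}
\Gamma\ge c\sum_jm_jL_jX_j\qquad\text{on }Z.
\end{equation}

\emph{Step 2: a chain for the model.} Let $\varepsilon'>0$. We choose the frequencies $\bN$ in the order of the variables, with all consecutive ratios at least $1/\varepsilon'$. We build a chain at the same time, starting from the empty one.

On reaching the group $j$, first choose the frequencies of $u_j,y_{j,1},\dots,y_{j,s_j}$. The functions $\psi_{j,k}^\bN$ on $\T$ are now fixed. Apply Lemma~\ref{l:chain} to them and to the current chain, with accuracy $\varepsilon'/\#\mathcal J$. Take the integer $N$ of that lemma as the frequency of $t_j$.

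The final chain $\mathbf c$ has entries of modulus at most $\varepsilon'$. For each $\mathbf k$ it has a partial product $U_{\mathbf k}$ which $\varepsilon'$-imitates $\Psi_{\mathbf k}^\bN$. The number of indices $\mathbf k$ and the bound for $F$ do not depend on $\varepsilon'$. So \eqref{e:transf} and the $L^2$ boundedness of $H$ show that
\begin{equation}\label{e:approx}
\max_{\mathbf k}\big|\overline{U_{\mathbf k}}F^\bN-P(\overline{U_{\mathbf k}}F^\bN)\big|\ge\Gamma^\bN-\mathsf e,
\end{equation}
where $\|\mathsf e\|_2\to0$ as $\varepsilon'\to0$. Here we used $I-P=\frac12(I-iH-\mathbb E)$. For small $\varepsilon'$, \eqref{e:transf} also gives $\|F_j^\bN\|_1\le m_j$ and
\begin{equation}\label{e:levy}
|\{\Gamma^\bN>t-\varepsilon/2\}|\ge|\{\Gamma>t\}|-\varepsilon/2\qquad\text{for all }t.
\end{equation}

\emph{Step 3: one sequence for all data.} We may take $\varepsilon$ rational, so there are countably many choices of data. Enumerate them by $\nu=1,2,\dots$. Suppose an initial segment of $\mathbf a^\star$, with product $B$, has been built for the first $\nu-1$ choices. For the $\nu$-th choice take the chain $\mathbf c$ of Step 2, with $\varepsilon'\le r/\nu$ sufficiently small. Append $N$ zeros at the origin and then $\mathbf c$, and set $g_j=Bz^NF_j^\bN$. These functions satisfy \eqref{e:height}.

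For each $\mathbf k$ there is $n$ with $B_n=Bz^NU_{\mathbf k}$. For this $n$ we have $\overline{B_n}g=\overline{U_{\mathbf k}}F^\bN$, and \eqref{e:Sn} can be written as
\[
S_n^{\mathbf a^\star}g=B_n(I-P)(\overline{U_{\mathbf k}}F^\bN)-\overline{B_n}(I-P)(z^{2N}B^2U_{\mathbf k}F^\bN).
\]
The last term tends to zero in $L^2$ as $N\to\infty$. Choosing $\varepsilon'$ small and then $N$ large, we get from \eqref{e:approx} that $S_*^{\mathbf a^\star}g\ge\Gamma^\bN-\varepsilon/2$ outside a set of measure $\varepsilon/2$. Together with \eqref{e:Gamma} and \eqref{e:levy}, this is \eqref{e:law}. Later entries of $\mathbf a^\star$ do not alter the partial sums used here.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Part (i) follows from Theorem~\ref{t:A} and \eqref{e:dom}.

For (ii) we may assume that $n=\lceil p'\rceil$ is large, since otherwise it suffices to test on $\varphi_0$. Apply Proposition~\ref{p:ex} with $\mathcal J=\{1\}$, $L_1=s_1=n$, $m_1=1$ and $\varepsilon=2^{-n}$. We obtain $g$ with $\|g\|_1\le1$ and $\|g\|_\infty\le e^{Cn}$, so $\|g\|_p\le e^{Cn/p'}\lesssim1$. By \eqref{e:law} and Lemma~\ref{l:layer}(d),
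\[
|\{S_*^{\mathbf a^\star}g>c'nt\}|\ge\frac ct-2^{1-n}\ge\frac c{2t},\qquad1\le t\le c'2^n.
\]
Taking $t=1$ gives $\|S_*^{\mathbf a^\star}g\|_{p,\infty}\gtrsim n$. Integrating in $t$ gives
\[
\|S_*^{\mathbf a^\star}g\|_p\ge\|S_*^{\mathbf a^\star}g\|_1\gtrsim n^2.
\]

By \eqref{e:dom}, both lower bounds pass, for $p$ near $1$, to the operator $\mathcal C_\Theta$ associated with $\mathbf a^\star$ in \S\ref{ss:adm}. Its weak type norm is at most a fixed multiple of the constant in \eqref{e:sparse}, as shown in Section~\ref{s:A}. This proves (iii).\qed

\section{Proof of Theorem \ref{t:C}}\label{s:C}

\subsection{Convergence}
This part is the usual extrapolation argument, as in \cite{AdR,DF}.

Assume (i). Split $f$ into $f\one_{\{|f|\le2\}}$ and the functions $f\one_{E_j}$. Let $\mu_j=2^{-j}b_j$. The quantity $c_j$ of \eqref{e:QA} for $f\one_{E_j}$ satisfies
\[
c_j\lesssim b_j+\mu_j\log_1(1/\mu_j)\lesssim b_j+2^{-j},
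\]
as one sees by separating the cases $\mu_j\ge4^{-j}$ and $\mu_j<4^{-j}$. Hence $\sum c_j\log_1(1/c_j)<\infty$. After rearranging in decreasing order, the $k$-th of these numbers is $O(1/k)$. So \eqref{e:QA} holds, which is (ii).

Assume (ii), with $f=\sum f_k$ as in \eqref{e:QA}, and let $g\prec f$. By Calder\'on's theorem \cite[Chapter 3]{BS}, $g=Uf$ for a linear operator $U$ which is a contraction on $L^1$ and on $L^\infty$. Put $g_k=Uf_k$. With $p'=2\log_1(\|f_k\|_\infty/\|f_k\|_1)$ we have $\|g_k\|_p\le e\|f_k\|_1$. Theorem~\ref{t:B}(i) then gives $\|S_*^{\mathbf a}g_k\|_{1,\infty}\lesssim c_k$, and so
\[
\sum_k\int\min\{S_*^{\mathbf a}g_k,1\}\lesssim\sum_kc_k\log_1\frac1{c_k}\lesssim\sum_k\big(c_k\log_1k+k^{-3/2}\big)<\infty.
\]
Thus $\sum_k(S_*^{\mathbf a}g_k+|g_k|)<\infty$ a.e. Each $g_k$ lies in $L^2$, where a.e.\ convergence follows from completeness and Theorem~\ref{t:B}(i). Therefore, for every $k_0$,
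\[
\limsup_n|S_n^{\mathbf a}g-g|\le\sum_{k>k_0}(S_*^{\mathbf a}g_k+|g_k|)\quad\text{a.e.}
\]
This proves (iii).

\subsection{Divergence}
Assume that (i) fails, and write $S_*=S_*^{\mathbf a^\star}$. It remains to find $g\prec f$ with $S_*g=\infty$ a.e.

\emph{Choice of layers.} We claim that for any $\varepsilon,\Lambda,j_0>0$ there are a finite set $\mathcal J\subset[j_0,\infty)$ and integers $2\le s_j\le j$ with
\begin{equation}\label{e:choice}
2^{-s_j}\le b_j,\qquad\sum_{j\in\mathcal J}2^{-s_j}\le\varepsilon,\qquad\sum_{j\in\mathcal J}s_j2^{-s_j}\ge\Lambda.
\end{equation}
Discard the indices with $b_j<2^{-j}$, whose contribution to (i) is finite. Given an integer $s_*\ge2$, for each remaining $j\ge\max\{j_0,s_*\}$ let $s_j$ be the least integer $\ge s_*$ with $2^{-s_j}\le b_j$. Then $s_j\le j$.

If $\sum b_j<\infty$, take $s_*=2$. Then $\sum2^{-s_j}<\infty$ and $\sum s_j2^{-s_j}=\infty$, so a long stretch of a far tail satisfies \eqref{e:choice}. If $\sum b_j=\infty$, then $\sum2^{-s_j}=\infty$ for every $s_*$. Choose $s_*\ge2\Lambda/\varepsilon$ with $2^{-s_*}\le\varepsilon/2$, and choose $\mathcal J$ with $\sum_{\mathcal J}2^{-s_j}\in[\varepsilon/2,\varepsilon]$. This proves the claim.

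\emph{Large partial sums.} Apply Proposition~\ref{p:ex} with these $s_j$ and with
\[
L_j=\lfloor c_12^j\rfloor,\qquad m_j=2^{-j-s_j}.
\]
Fix $c_1$ small and then $j_0$ large. Then $L_j\ge L_0$, and \eqref{e:height} gives
\[
\|g_j\|_\infty\le2^{2^j},\qquad\|g_j\|_1\le\int_{E_j}|f|.
\]
For $\lambda\ge0$ it follows that
\[
\int(|g_j|-\lambda)_+\le(1-\lambda2^{-2^j})_+\int_{E_j}|f|\le\int_{E_j}(|f|-\lambda)_+.
\]
The supports are disjoint, so $g=\sum g_j\prec f$.

Let $Y_j=\min\{2^{-s_j}X_j,1\}$. Then $m_jL_jX_j\gtrsim Y_j$, and Lemma~\ref{l:layer}(d) gives $\mathbb EY_j\gtrsim s_j2^{-s_j}$. Thus $\mu=\sum\mathbb EY_j\gtrsim\Lambda$. The $Y_j$ are independent and lie in $[0,1]$, so their sum has variance at most $\mu$. It therefore exceeds $\mu/2$ with probability at least $1-4/\mu$. By \eqref{e:law} and \eqref{e:choice}, we have shown:
\begin{equation}\label{e:large}
\text{for every }R>1\text{ there is }g\prec f\text{ with }|\{S_*g>R\}|>1-1/R.
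\end{equation}

\emph{Category argument.} The set $\mathcal K=\{g:g\prec f\}$ is closed and convex in $L^1$. Each partial sum is continuous from $L^1$ to $C(\T)$, so the sets
\[
\mathcal O_k=\{g\in\mathcal K:|\{S_*g>k\}|>1-1/k\}
\]
are open in $\mathcal K$. To see that they are dense, take $g_0\in\mathcal K$, $0<\delta<1$ and $g$ as in \eqref{e:large}. For $0\le t\le1$, the function $g^{(t)}=(1-\delta)g_0+\delta tg$ lies in $\mathcal K$, within $2\delta\|f\|_1$ of $g_0$.

At a point where $S_*g>R$, the set of $t$ with $S_*g^{(t)}\le k$ has length at most $2k/(\delta R)$. By Fubini's theorem, some $t$ satisfies
\[
|\{S_*g^{(t)}\le k\}|\le\frac1R+\frac{2k}{\delta R},
\]
which is less than $1/k$ for large $R$. So $\mathcal O_k$ is dense. By Baire's theorem there is $g\in\bigcap_k\mathcal O_k$, and for this function $S_*g=\infty$ a.e.\qed

\end{document}
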